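\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{assum}[theo]{Assumption}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}

\title{\bf Logarithmic tensor product theory for modules without grading restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
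\maketitle

\begin{abstract}
We construct tensor products of finitely generated modules for an
arbitrary vertex algebra of countable dimension, using no grading, no
cofiniteness condition and no contragredient functor. The tensor product
exists if and only if the exponents of the logarithmic intertwining
operators lie in finitely many classes modulo $\Z$; otherwise all but
countably many classes occur. We then give an algebraic condition that
is necessary and sufficient for the convergence, analytic continuation
and associativity of intertwining operators. It holds whenever certain
explicit modules have finite-dimensional spaces of homomorphisms. As an
application, we attach a braided tensor category to every
multiplicity-free symplectic representation of a connected reductive
group; its objects can have infinite-dimensional weight spaces. An
example shows that closure under tensor products does not by itself
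imply associativity.
\end{abstract}

\tableofcontents

\section{Introduction}

Tensor product theory for modules for a vertex operator algebra goes
back to Huang and Lepowsky \cite{HL} and Huang \cite{H1}. In
\cite{HLZ1}, Huang, Lepowsky and Zhang extended it to nonsemisimple
categories. Their modules are \emph{strongly graded}: they are graded by
generalized weights and by an abelian group, with finite-dimensional
homogeneous subspaces and with weights truncated from below. This makes
contragredient modules available. The main theorem of \cite{HLZ1} cuts
out a subspace of $(W_1\otimes W_2)^*$ by a compatibility condition and
a local grading restriction condition. The contragredient of this
subspace is the $P(z)$-tensor product, provided that the subspace lies
in the category under consideration. The series \cite{HLZ2} obtains a
braided tensor category under further hypotheses, among them a
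convergence condition and an expansion condition.

The later work closest to ours is the following:
\begin{enumerate}
\item Miyamoto \cite{Mi}, following Nahm \cite{N}, constructed tensor
products of $C_1$-cofinite modules. Using the differential equations of
\cite{H2}, Huang \cite{H3} proved that the $C_1$-cofinite
grading-restricted generalized modules form a braided tensor category,
without assuming closure under contragredients. The structure extends to
direct limits by \cite{CMY} and \cite{McN}.
\item Categories of weight modules that are not $C_1$-cofinite have been
treated for $\beta\gamma$ systems and their relatives in \cite{AW} and
\cite{BCDN}, and for affine $\mathfrak{sl}(2)$ in \cite{C}. In these cases
an abelian symmetry algebra makes the weight spaces finite dimensional.
\item For arbitrary weak modules, Gao and Yang \cite{GY} represented the
space of intertwining operators as a functor of the two \emph{inputs}.
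The tensor product problem is to represent it as a functor of the output.
\end{enumerate}

In the present work we remove the gradings and the contragredients from
the theory of finitely generated modules, and we replace its sufficient
conditions by exact ones. Our tool is an explicit module
$W_1*\cdots*W_n$, which we call the \emph{collision product}. The results
are:
\begin{enumerate}
\item $W_1\boxtimes W_2$ exists if and only if a canonical endomorphism of
$W_1*W_2$ has a minimal polynomial, and this happens if and only if the
exponents of the intertwining operators lie in finitely many classes
modulo $\Z$. The tensor product is then a filtered version of $W_1*W_2$
(Theorem \ref{exist}).
\item Composites of intertwining operators converge, continue
analytically and associate if and only if their leading coefficients span
a finite-dimensional space (Theorem \ref{equiv}). Thus a category that
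contains $V$ and is closed under tensor products is braided as soon as
the spaces $\Hom(W_1*\cdots*W_n,N)$, $n=3,4$, are finite dimensional
(Corollary \ref{contact}).
\item For categories defined by local finiteness of the nonnegative modes
of some fields, finite dimensionality of Hom spaces is the only
hypothesis needed (Theorem \ref{HC}). We verify it for the symplectic
bosons of every multiplicity-free symplectic representation (Theorem
\ref{weyl}). The group may be nonabelian, and then its maximal torus need
not make the modules strongly graded (Example \ref{big}).
\item A semisimple category can be closed under tensor products and fail
to be associative (Example \ref{counter}). So some condition on triple
products is needed.
\end{enumerate}

Several of the ideas come from elsewhere. The operators $v[f]$ below are
the usual ones of conformal block theory, and our lattices are in the
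spirit of chiral modules over powers of a curve \cite{BD}, \cite{R}. The
criterion in (1) is modeled on the Kashiwara--Malgrange description of
nearby cycles \cite{Ka}, \cite{Ma}; fusion by nearby cycles is familiar
in geometric representation theory \cite{Ga}. We deduce coherence from
analytic continuation, as in \cite{KL}, \cite{HLZ2} and \cite{Mo}. For
equivariant modules over the Weyl algebra of a loop space in the
geometric setting, see \cite{BDFRT}.

We state the limits of these results. Our tensor products are universal
among all modules, so we do not treat products that are universal only
within a smaller category. We give no new proof of the theorem of
\cite{H3}. One would like Theorem \ref{weyl} for every conformal vertex
algebra with a coisotropic reductive symmetry of its associated variety.
Theorem \ref{HC} reduces this to the finite dimensionality of Hom spaces,
which we have proved only for symplectic bosons.

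The rest of this Introduction motivates the construction. Section 2
fixes the setting. Section 3 constructs tensor products, Section 4
describes composites of intertwining operators, and Section 5 constructs
the braided tensor category structure. Section 6 contains the
applications. Two formal-calculus results from Sections 3 and 4 are
proved in Section 7.

\subsection{The current algebra case}

Let $U_1$ and $U_2$ be modules for a Lie algebra $\mathfrak g$, generated by
subspaces $E_1$ and $E_2$. The current algebra $\mathfrak g[t]$ acts on
$\C[x,x^{-1}]\otimes U_1\otimes U_2$ by evaluation at $t=x$ on $U_1$ and at
$t=0$ on $U_2$. One cannot put $x=0$ in this space. One can, however,
take the submodule generated by $E_1\otimes E_2$ under $\C[x]$ and
$\mathfrak g[t]$ and reduce it modulo $x$. For cyclic modules this is the
fusion product of Feigin and Loktev \cite{FL}. No dual space is involved.

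\subsection{The vertex algebra case}

For a vertex algebra we allow the functions of $t$ to have poles at the
insertion points. We obtain a lattice $\Lambda$ over the polynomial ring in
these points, and $W_1*\cdots*W_n$ is its fiber $\Lambda/\m\Lambda$ where they all
coincide. The new feature is the $L(-1)$-derivative property, which is a
flat connection. For $n=2$ its residue is the endomorphism in (1).

For larger $n$, each coefficient of a composite of intertwining operators
is a module map defined on some $\Lambda/\m^k\Lambda$. Suppose that the
combinations of coefficients that factor through $\Lambda/\m\Lambda$ form a
finite-dimensional space. Then the graded dual of the span of all the
coefficients is a finitely generated module over the polynomial ring,
with a logarithmic connection. This is a system of differential equations
with regular singularities. In this way finite-dimensional spaces of
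homomorphisms do the work usually done by finite-dimensional weight
spaces.

\section{The setting}

We use the formal calculus of \cite{LL} and \cite{HLZ1}, and write $\N$ for
the nonnegative integers.

\begin{assum}
Throughout, $V$ is a vertex algebra over $\C$ of countable dimension, and
$Dv=v_{-2}\mathbf 1$.
\end{assum}

\begin{defi}
A \emph{module} is a vector space $W$ with a vertex operator map $Y$
satisfying lower truncation, the vacuum property and the Jacobi identity,
together with an operator $L(-1)$ such that
$[L(-1),Y(v,x)]=\frac{d}{dx}Y(v,x)$. Homomorphisms commute with $L(-1)$. A
\emph{generating subspace} is a finite-dimensional subspace that generates
$W$ under the operators $v_m$ and $L(-1)$.
\end{defi}

If $V$ has a conformal vector $\omega$, its weak modules in the usual sense
are the modules with $L(-1)=\omega_0$. All our constructions preserve this
property.

For a vector space $U$, let $U\langle x\rangle$ be the space of series
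$\sum u_{\beta,l}\,x^\beta(\log x)^l$ ($\beta\in\C$, $l\in\N$) such that, for
each $\beta$, only finitely many $u_{\beta-j,l}$ with $j,l\in\N$ are nonzero.

\begin{defi}
An \emph{intertwining operator} of type $\binom{N}{W_1\,W_2}$ is a linear map
$\Y:W_1\otimes W_2\to N\langle x\rangle$ satisfying the Jacobi identity and
\[
\frac{d}{dx}\Y(w,x)=\Y(L(-1)w,x)=[L(-1),\Y(w,x)].
\]
A \emph{tensor product} is a module $W_1\boxtimes W_2$ with an intertwining
operator of type $\binom{W_1\boxtimes W_2}{W_1\,W_2}$ through which every
intertwining operator of type $\binom{N}{W_1\,W_2}$, for every module $N$,
factors by a unique homomorphism.
\end{defi}

We use two facts from Sections 3 and 4 of \cite{HLZ1}, whose proofs need no
grading. First, $e^{xL(-1)}\Y(w_2,e^{\pm\pi i}x)w_1$ is an intertwining
operator whenever $\Y$ is. Second, $V\boxtimes W=W=W\boxtimes V$, with the
operators $Y(v,x)w$ and $e^{xL(-1)}Y(v,-x)w$.

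\section{Collision products and the construction of tensor products}

\subsection{Collision products}

Let $W_1,\dots,W_n$ be modules with generating subspaces $E_1,\dots,E_n$, and
put $E=E_1\otimes\cdots\otimes E_n$. Set $z_n=0$ and
\[
R=\C[z_1,\dots,z_{n-1}],\quad \m=(z_1,\dots,z_{n-1}),\quad
\delta=\prod_{i<j}(z_i-z_j),\quad P=\prod_{i=1}^n(t-z_i),
\]
\[
\M=R[\delta^{-1}]\otimes W_1\otimes\cdots\otimes W_n .
\]
A superscript $(i)$ denotes action on $W_i$. For $v\in V$ and
$f\in R[t,P^{-1}]$ define an $R[\delta^{-1}]$-linear operator on $\M$ by
\[
v[f]=\sum_{i=1}^n\Res_y f(z_i+y)\,Y(v,y)^{(i)},
\]
with $f(z_i+y)$ expanded in $R[\delta^{-1}]((y))$. We write $f=\sum_m f_mt^m$
for the expansion of $f$ at $t=\infty$. The $f_m$ lie in $R$ and tend to $0$
$\m$-adically as $m\to-\infty$.

Let $\partial_i=\partial/\partial z_i$ for $i<n$ and
$\partial_n=-\sum_{i<n}\partial_i$. For $p\in R[t]$ put
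\[
\nabla_i=\partial_i+L(-1)^{(i)},\qquad
\nabla[p]=\sum_{i=1}^np(z_i)\nabla_i,\qquad
\partial[p]=\sum_{i=1}^np(z_i)\partial_i .
\]
We abbreviate $T=\nabla[1]$ and $\theta=\nabla[t]$. The $\nabla_i$ commute with
one another, and
\begin{equation}\label{comm}
[\nabla_i,v[f]]=v[\partial_if]\quad(i<n),\qquad
[T,v[f]]=-v[\partial_tf],\qquad
\partial[p](z_a-z_b)\in(z_a-z_b)R .
\end{equation}

\begin{defi}
Let $\Lambda=\Lambda(W_1,\dots,W_n)$ be the smallest $R$-submodule of $\M$ that
contains $E$ and is stable under all $v[f]$ and all $\nabla[p]$. The
\emph{collision product} is $W_1*\cdots*W_n=\Lambda/\m\Lambda$.
\end{defi}

The collision product depends on the generating subspaces, although the
notation omits them. We may view $R$ as the ring of translation-invariant
polynomials in $z_1,\dots,z_n$, and then $\M$ and $\Lambda$ do not depend on the
ordering of the modules. The next theorem is proved in Section 7.

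\begin{theo}\label{module}
For $k\ge1$, the space $\Lambda/\m^k\Lambda$ is a module with $v_m=v[t^m]$ and
$L(-1)=T$. On it, $v[f]$ acts as $\sum_mf_mv_m$, and the elements of $R$ and
the operators $\nabla[t^j]$, $j\ge1$, act as module endomorphisms.
\end{theo}

\begin{lemma}\label{local}
We have $\Lambda[\delta^{-1}]=\M$. Moreover, fix $i<n$ and invert all the
differences $z_a-z_b$ except $x=z_i-z_{i+1}$. Then the localization of $\Lambda$
contains
$W_1\otimes\cdots\otimes\Lambda(W_i,W_{i+1})\otimes\cdots\otimes W_n$, where
$\Lambda(W_i,W_{i+1})\subset\C[x,x^{-1}]\otimes W_i\otimes W_{i+1}$.
\end{lemma}

\begin{proof}
Group the points into the pair $\{z_i,z_{i+1}\}$ and the remaining single
points. After localization, the polynomials in $t$ vanishing on the
different groups are pairwise comaximal. By the Chinese remainder theorem
we can choose $f$ to agree with a prescribed function to high order at one
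group and to vanish to high order at the others. On a given vector, $v[f]$
then acts as the sum of the residues at that group alone. Choosing $p$ in
the same way gives the operators $\nabla_j$ ($j\neq i,i+1$),
$\nabla_i+\nabla_{i+1}$ and $x\nabla_i$. On
$\C[x,x^{-1}]\otimes W_1\otimes\cdots\otimes W_n$ these act as $L(-1)^{(j)}$ and as
the operators $T$ and $\theta$ of the pair. This proves the second assertion.
The first is proved in the same way, with every point in its own group.
\end{proof}

\subsection{The existence criterion}

Now let $n=2$ and $x=z_1$, so that $\theta=x\nabla_1$ and
$\theta x=x(\theta+1)$. Call a class in $\C/\Z$ an \emph{exponent class} of
$(W_1,W_2)$ if it contains a power of $x$ that occurs in some intertwining
operator of type $\binom{N}{W_1\,W_2}$, for some module $N$.

\begin{theo}\label{exist}
For finitely generated modules $W_1$ and $W_2$, the following are equivalent:
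\begin{enumerate}
\item[(i)] The tensor product $W_1\boxtimes W_2$ exists.
\item[(ii)] The endomorphism $\theta$ of $W_1*W_2$ satisfies a nonzero
polynomial equation.
\item[(iii)] There are only finitely many exponent classes.
\item[(iv)] Uncountably many elements of $\C/\Z$ are not exponent classes.
\end{enumerate}
If they hold, then $W_1\boxtimes W_2$ is finitely generated, is spanned by the
coefficients of its intertwining operator, and has a finite filtration
whose associated graded module is $W_1*W_2$.
\end{theo}

\begin{proof}
Put $\Psi=W_1*W_2$ and $Q_k=\M/x^k\Lambda$ for $k\in\Z$. By Theorem \ref{module}
and Lemma \ref{local}, $Q_k$ is the union of the modules
$x^{-j}\Lambda/x^k\Lambda$, and $\theta$ is an endomorphism of it. The subquotient
$x^j\Lambda/x^{j+1}\Lambda$ is $\Psi$, with $\theta$ acting as $\theta+j$.

Extend an intertwining operator $\C[x,x^{-1}]$-linearly to $\M$. Its axioms
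become
\begin{equation}\label{two}
\Y\theta=x\frac{d}{dx}\Y,\qquad \Y T=L(-1)\Y,\qquad
\Y\,v[f]=\sum_mf_mv_m\Y ,
\end{equation}
since the coefficients of the Jacobi identity are the cases
$f=(t-x)^at^b$, $a,b\in\Z$. Hence, within each class modulo $\Z$, a lower bound
for the powers of $x$ in $\Y(E)$ is also one for $\Y(\Lambda)$. So the
coefficient $c_\alpha$ of $x^\alpha(\log x)^0$ is a module map $Q_k\to N$ for some
$k$, and
\begin{equation}\label{nilp}
c_\alpha\bigl((\theta-\alpha)^l\xi\bigr)=0\quad\text{for each $\xi$ and all
sufficiently large $l$.}
\end{equation}
With $\alpha$ running over a set of representatives of $\C/\Z$, we have
\begin{equation}\label{recover}
\Y(\xi)=\sum_\alpha\sum_{j\in\Z}\sum_{l\in\N}\frac1{l!}\,
c_\alpha\bigl((\theta-\alpha)^lx^{-j}\xi\bigr)\,x^{\alpha+j}(\log x)^l .
\end{equation}
Conversely, let module maps $c_\alpha:Q_{k_\alpha}\to N$ satisfying (\ref{nilp})
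be given. Then (\ref{recover}) lies in $N\langle x\rangle$. It satisfies the
first equation of (\ref{two}) because $x^{-j}\theta=(\theta+j)x^{-j}$, and the
other two by Theorem \ref{module}. Thus intertwining operators correspond
bijectively to such families $(c_\alpha)$.

Assume (ii). Then $\theta$ is locally finite on $Q_k$. Its generalized
eigenspace for the eigenvalue $\alpha$ is a module $Q^{[\alpha]}$ that is
independent of $k$ for large $k$. It has a finite filtration whose factors
are the generalized eigenspaces of $\Psi$ with eigenvalues in $\alpha+\Z$.
Condition (\ref{nilp}) says that $c_\alpha$ factors through the projection onto
$Q^{[\alpha]}$. Therefore
\[
W_1\boxtimes W_2=\bigoplus_\alpha Q^{[\alpha]}
\]
is a tensor product, and the sum is finite. For large $k$, each $Q^{[\alpha]}$
is a direct summand of $x^{-k}\Lambda/x^k\Lambda\cong\Lambda/x^{2k}\Lambda$, which is
generated by the finite-dimensional image of $\C[x,\theta]E$. This proves (i),
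(iii) and the last assertions. Clearly (iii) implies (iv).

Assume now that (ii) fails. We use Dixmier's counting argument. Since $\Psi$
is generated by $E$ under $\theta$ and operators commuting with $\theta$, some
$e\in\Psi$ is not $\C[\theta]$-torsion. The space $\Psi$ has countable dimension,
so $\theta$ has only countably many eigenvalues. If $e=(\theta-\alpha)e_\alpha$ for
$\alpha$ in some set, then the $e_\alpha$ are linearly independent, as one sees in
$\C(\theta)\otimes_{\C[\theta]}\Psi$; so that set is countable too. Hence, for all
$\alpha$ outside a countable set and all $j\in\Z$, the operator $\theta+j-\alpha$ is
injective and not surjective on $\Psi$.

For such $\alpha$ put $N_k=Q_k/(\theta-\alpha)Q_k$. Since $\theta-\alpha$ is injective on
$Q_k$, we have exact sequences
\[
0\longrightarrow\Psi/(\theta+k-\alpha)\Psi\longrightarrow N_{k+1}
\longrightarrow N_k\longrightarrow0 ,
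\]
with nonzero first term. The projection onto $N_{k+1}$ is therefore the
coefficient $c_\alpha$ of an intertwining operator that does not vanish on
$x^k\Lambda$. So (iv) fails. As $k$ is arbitrary, these operators cannot all
factor through a single one, and (i) fails.
\end{proof}

\begin{rema}\label{graded}
We compare this with \cite{HLZ1}. Let $V$ be a M\"obius vertex algebra,
possibly graded by an abelian group. Consider graded generalized modules
with graded generating subspaces stable under $L(0)$ and $L(1)$. Every
finitely generated strongly graded generalized module is of this kind. For
$j=0,1$ the operator
\[
L[j]=\sum_i\sum_{k=0}^{j+1}\binom{j+1}{k}z_i^{\,j+1-k}L(k-1)^{(i)}
\]
commutes with the $\nabla_i$, $i<n$, and agrees with $\nabla[t^{j+1}]$ on $E$ modulo
$R\otimes E$. So it preserves $\Lambda$. The $\mathfrak{sl}(2)$-bracket relations read
$\Y L[j]=L(j)\Y$. If all maps are required to respect these operators and
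the grading, the statements and proofs of Sections 3--5 are unchanged. Since
$L[0]-\theta$ is locally finite on $\M$, the modules $Q^{[\alpha]}$ and $N_k$ are
generalized modules.

Suppose that $W_1*W_2$ is strongly graded. Then $\theta$ preserves its
finite-dimensional homogeneous subspaces, so (ii) holds and $W_1\boxtimes W_2$
is strongly graded. By the correspondence between intertwining operators
and $P(z)$-intertwining maps, it is then the $P(z)$-tensor product of
\cite{HLZ1}.
\end{rema}

\section{Composites of logarithmic intertwining operators}

A \emph{bracketing} $\tau$ is a way of joining $1,\dots,n$ into one block in
$n-1$ steps, each of which joins two adjacent blocks. If step $r$ joins
blocks with largest elements $a<b$, put $x_r=z_a-z_b$. The $x_r$ are linear
coordinates on $\C^{n-1}$. If $c<d$ are first joined at step $r$, then
$z_c-z_d$ is $x_r$ plus a linear combination of earlier variables. Put
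\[
N_\tau=N\langle x_{n-1}\rangle\cdots\langle x_1\rangle .
\]
This is a vector space over the field $\C((x_{n-1}))\cdots((x_1))$, which
contains $R[\delta^{-1}]$, and the $\partial_i$ act on it.

\begin{defi}
A \emph{solution of type $\tau$} with values in a module $N$ is an
$R[\delta^{-1}]$-linear map $\Xi:\M\to N_\tau$ such that
\begin{equation}\label{sol}
\Xi\nabla_i=\partial_i\Xi\quad(i<n),\qquad \Xi T=L(-1)\Xi,\qquad
\Xi\,v[f]=\sum_mf_mv_m\Xi .
\end{equation}
\end{defi}

We use multi-index notation $x^\beta(\log x)^l$. For a series in $N_\tau$ and a
fixed $\beta$, only finitely many monomials $x^{\beta-\mu}(\log x)^l$ with
$\mu,l\in\N^{n-1}$ occur. So the last sum in (\ref{sol}) is well defined.

\begin{lemma}\label{support}
Let $\Xi$ be a solution. Let $\Sigma$ be the set of monomials
$x^{\beta+\mu}(\log x)^{l'}$ such that $\mu\in\N^{n-1}$, $l'\le l$ and
$x^\beta(\log x)^l$ occurs in $\Xi(E)$. Then only monomials from $\Sigma$ occur in
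$\Xi(\Lambda)$. Each coefficient of $\Xi$ induces a module map
$\Lambda/\m^k\Lambda\to N$ for some $k$.
\end{lemma}

\begin{proof}
The series supported in $\Sigma$ all lie in $N_\tau$. They form a space stable
under $R$, under $L(-1)$ and under $\sum_mf_mv_m$. It is also stable under
$\partial[p]$, which by (\ref{comm}) is an $R$-linear combination of the
operators $x_r\partial/\partial x_r$. This gives the first assertion. For fixed $\beta$
there are finitely many $\mu\in\N^{n-1}$ with $x^{\beta-\mu}\in\Sigma$. So the
coefficient of $x^\beta(\log x)^l$ vanishes on $\m^k\Lambda$ for large $k$, and it
is a module map by (\ref{sol}).
\end{proof}

Let $\boxtimes_\tau W$ be the iterated tensor product prescribed by $\tau$. A
\emph{composite of type $\tau$} is obtained by composing the canonical
intertwining operators, in the variables $x_r$, with a homomorphism
$\boxtimes_\tau W\to N$. For $n=3$ the composites are the products
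$\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3$ and the iterates
$\Y^1(\Y^2(w_1,z_1-z_2)w_2,z_2)w_3$. The next theorem is proved in Section 7.

\begin{theo}\label{factor}
Suppose that $\boxtimes_\tau W$ exists. Then the solutions of type $\tau$ are
exactly the composites of type $\tau$, and they correspond bijectively to
$\Hom(\boxtimes_\tau W,N)$.
\end{theo}

\section{The associativity isomorphisms and the braided tensor category structure}

\begin{assum}
In this section $\Cc$ is a full subcategory of the category of finitely
generated modules. It contains $V$, and the tensor product of any two of its
objects exists and lies in $\Cc$.
\end{assum}

\subsection{The finiteness condition and the analytic condition}

Fix $W_1,\dots,W_n,N$ in $\Cc$. Let $K\subset\Hom_\C(\Lambda,N)$ be the span of the
coefficients of all composites, of all types $\tau$. Put
\[
K^k=\{c\in K\mid c(\m^k\Lambda)=0\}.
\]
By Lemma \ref{support}, $K=\bigcup_kK^k$ and
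$K^1\subset\Hom(W_1*\cdots*W_n,N)$. We call the elements of $K^1$ the
\emph{leading coefficients}.

\begin{description}
\item[The finiteness condition $(\mathrm F_n)$] For all $W_1,\dots,W_n,N$ in
$\Cc$, and for some choice of generating subspaces, $\dim K^1<\infty$.
\end{description}

Let $X=\{\delta\ne0\}\subset\C^{n-1}$, with universal cover $\widetilde X$, and fix a
lift of the real chamber $C_n=\{z_1>\cdots>z_n=0\}$. Let $\mathcal O_\alpha$ be the
space of holomorphic functions on $\widetilde X$ killed by a power of
$\sum_iz_i\partial_i-\alpha$. We call these functions \emph{homogeneous of degree
$\alpha$}. An \emph{analytic family} is a collection of linear maps
$\Xi_\alpha:\M\to N\otimes\mathcal O_\alpha$, $\alpha\in\C$, such that
$\Xi_{\alpha-j}(\xi)=0$ for each $\alpha$ and $\xi$ and all large integers $j$.

For a bracketing $\tau$ put $u_{n-1}=x_{n-1}$. For $r<n-1$ put $u_r=x_r/x_{r'}$,
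where $r'$ is the step at which the block formed at step $r$ is next joined
to another. The \emph{corner} of $\tau$ is the part of $C_n$ where
$u_1,\dots,u_{n-2}$ are small. In these coordinates $\delta$ is a monomial times a
unit. A homogeneous function has an \emph{expansion} at the corner if it is
there a finite sum of terms $u^\beta(\log u)^lh$, with $h$ a convergent power
series in $u_1,\dots,u_{n-2}$. Such an expansion is an element of $\C_\tau$.
Analytic families are expanded degree by degree.

The other orderings of the points have their own chambers and corners. If
$z_j$ is the last point of the new ordering, we multiply the family by
$e^{(z_n-z_j)L(-1)}$ before expanding it. Since this operator conjugates
$Y(v,t-z_n)$ to $Y(v,t-z_j)$, it carries the equations (\ref{sol}) to those for
the new ordering.

\begin{description}
\item[The analytic condition $(\mathrm A_n)$] For all $W_1,\dots,W_n,N$ in $\Cc$
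there is a finite-dimensional space $\I$ of analytic families with the
following property. At every lift to $\widetilde X$ of every corner of every
ordering, the elements of $\I$ have expansions, and expansion is a bijection
from $\I$ onto the corresponding space of composites.
\end{description}

For $n=3$ this says that products and iterates converge in each degree and
extend to multivalued functions on $X$, that every product is an iterate and
conversely, and that the order of the factors can be changed. The space $\I$
consists of the sums of the composites, so it is natural in $N$ and in the
$W_i$.

We use the following results of Deligne (\cite{De}, Chapter II, Sections 4
and 5; see also \cite{HTT}, Chapter 5). An algebraic vector bundle on $X$ with
an integrable connection is regular if, at the generic point of each
component of $\mathbb P^{n-1}\setminus X$, it has a lattice stable under the
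logarithmic vector fields. For a regular connection, in any chart of a
modification in which the boundary is $u_1\cdots u_k=0$, there is a
fundamental solution matrix
\begin{equation}\label{fund}
G(u)\,u_1^{A_1}\cdots u_k^{A_k}.
\end{equation}
Here the $A_r$ are commuting constant matrices and $G$ is meromorphic and
invertible. Finally, every flat holomorphic bundle on $X$ has a unique regular
algebraic structure, whose sections are those of moderate growth.

\begin{theo}\label{equiv}
For each $n\ge2$, conditions $(\mathrm F_n)$ and $(\mathrm A_n)$ are equivalent.
\end{theo}

\begin{proof}
By (\ref{sol}), $K$ is stable under composition on the right with $R$ and with
the $\nabla[p]$, $p\in tR[t]$. By Lemma \ref{support}, the coefficient of a
monomial of total degree $\alpha$ is killed by a power of $\theta-\alpha$. Thus
$K=\bigoplus_\alpha K_\alpha$, a sum of generalized eigenspaces, and
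$K_\alpha z_i\subset K_{\alpha-1}$.

Assume $(\mathrm F_n)$. The space $K^{k+1}/K^k$ embeds in
$\Hom_\C(\m^k/\m^{k+1},K^1)$, so every $K^k$ is finite dimensional. If $K_\alpha$
contains an element of $K^{k+1}\setminus K^k$, then $K^1\cap K_{\alpha-k}\ne0$. Hence
each $K_\alpha$ is finite dimensional, and the $\alpha$ that occur lie in finitely
many sets $\alpha_0+\N$. The graded dual
\[
\Ss=\bigoplus_\alpha K_\alpha^*
\]
is a left module for $R$ and for the $\nabla[p]$, $p\in tR[t]$. Since
$\Ss/\m\Ss=(K^1)^*$, the graded Nakayama lemma shows that $\Ss$ is generated over
$R$ by finitely many homogeneous elements $s_a$.

The $\partial[p]$ span all vector fields on $X$, so $\Ss[\delta^{-1}]$ is a vector
bundle with an integrable connection. At the generic point of a diagonal
$z_a=z_b$, the $\partial[p]$ span the logarithmic vector fields, by the
interpolation used in Lemma \ref{local}. There the image of $\Ss$ is a stable
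lattice. At infinity, multiply the $s_a$ by powers of $z_1$ so that degrees
congruent modulo $\Z$ become equal. The lattice they generate is stable under
the rational vector fields of degree $0$, which span the logarithmic vector
fields there. So the connection is regular.

For $\xi\in\Lambda$, evaluation at $\xi$ gives elements
$\mathrm{ev}_\alpha(\xi)\in\Hom_\C(K_\alpha,N)=N\otimes K_\alpha^*$. For a flat $R$-linear
map $\phi$ from $\Ss$ to the holomorphic functions on $\widetilde X$, put
\[
\Xi^\phi_\alpha(\xi)=(1\otimes\phi)\,\mathrm{ev}_\alpha(\xi).
\]
This commutes with $R$ and with the $\nabla[p]$, $p\in tR[t]$, so it extends to an
analytic family on $\M=\Lambda[\delta^{-1}]$. It satisfies (\ref{sol}), by Theorem
\ref{module} and because every element of $K$ is a module map. Let $\I$ be the
space of these families. The map $\phi\mapsto\Xi^\phi$ is injective, and $\I$ is
finite dimensional.

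For $\xi\in\Lambda$ we can write $\sum_\alpha\Xi_\alpha^\phi(\xi)=\sum_an_a\,\phi(s_a)$
with $n_a\in N[[z_1,\dots,z_{n-1}]]$. The same is true after multiplication by
$e^{(z_n-z_j)L(-1)}$. By (\ref{fund}), the finitely many functions $\phi(s_a)$
have expansions at every corner. So the expansion of $\Xi^\phi$ at a corner of
type $\tau$ takes values in $N_\tau$. It is a solution, and hence a composite by
Theorem \ref{factor}. Expansion is clearly injective.

For surjectivity at a corner of the given ordering, let
$\Xi=\sum c_{\beta,l}\,x^\beta(\log x)^l$ be a composite, and define
\[
\psi(s)=\sum_{\beta,l}s(c_{\beta,l})\,x^\beta(\log x)^l\qquad(s\in\Ss).
\]
This lies in $\C_\tau$ by Lemma \ref{support}. The map $\psi$ is $R$-linear and
flat, and $(1\otimes\psi)\,\mathrm{ev}=\Xi$. The inverse of the matrix (\ref{fund})
acts on vectors with entries in $\C_\tau$. Applying it to $\psi$ gives a vector
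killed by every $\partial/\partial x_r$, which is therefore constant. So $\psi$ is the
expansion of some $\phi$, and $\Xi$ is the expansion of $\Xi^\phi$. At a corner of
another ordering, expansion is an injection from $\I$ into a space isomorphic
to the space $\I'$ for that ordering. By symmetry $\dim\I=\dim\I'$, so it is a
bijection. This proves $(\mathrm A_n)$.

Conversely, assume $(\mathrm A_n)$. Then $\I$ is stable under deck
transformations, so it defines a flat bundle on $X$ with fiber $\I^*$. For
$\lambda\in N^*$, $\xi\in\Lambda$ and $\alpha\in\C$, the map
$\Xi\mapsto\lambda(\Xi_\alpha(\xi))$ is a single-valued homogeneous section
$s_{\lambda,\xi,\alpha}$ of this bundle. Each diagonal is $x_1=0$ for some bracketing
of some ordering. By Theorem \ref{exist} and Lemma \ref{support}, the powers of
$x_1$ occurring in these sections lie in finitely many sets $\beta+\N$. So the
sections have poles of bounded order along the diagonals, and they have
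moderate growth at infinity by homogeneity. They are therefore algebraic, and
they span a finitely generated graded $R$-module $\Ss'$.

For $c\in K_\alpha$, the number $\lambda(c(\xi))$ is a linear function of
$s_{\lambda,\xi,\alpha}$. This embeds $K$ in the graded dual of $\Ss'$, compatibly with
$R$. Hence $K^1$ embeds in $(\Ss'/\m\Ss')^*$, which is finite dimensional.
\end{proof}

\subsection{Coherence}

We write $\Y$ for every canonical intertwining operator.

\begin{theo}\label{braided}
Assume $(\mathrm F_3)$ and $(\mathrm F_4)$. Then $\Cc$ is a braided monoidal
category with unit $V$. Its associativity and commutativity isomorphisms are
determined by
\begin{align}
\mathcal A\bigl(\Y(w_1,z_1)\Y(w_2,z_2)w_3\bigr)
&=\Y\bigl(\Y(w_1,z_1-z_2)w_2,z_2\bigr)w_3,\label{assoc}\\
\mathcal R\bigl(\Y(w_1,x)w_2\bigr)&=e^{xL(-1)}\Y(w_2,e^{\pi i}x)w_1 ,\notag
\end{align}
where (\ref{assoc}) is an equality, in each degree, of analytic functions on
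$C_3$.
\end{theo}

\begin{proof}
By Theorems \ref{factor} and \ref{equiv}, for $n=3,4$ and each $\tau$, a family
$\Xi\in\I$ corresponds to a homomorphism $F_\tau:\boxtimes_\tau W\to N$. The
correspondence is bijective and natural. For $n=3$, the Yoneda lemma gives
the natural isomorphism $\mathcal A$ satisfying (\ref{assoc}). The isomorphism
$\mathcal R$ comes from the first fact recalled in Section 2.

\emph{The pentagon.} Let $n=4$. The two orders of forming $(12)(34)$ give the
same series, so there are five maps $F_\tau$. It suffices to show that each
edge of the pentagon, joining $\tau$ and $\tau'$, carries $F_{\tau'}$ to $F_\tau$. The
two bracketings share a block $B$ with two or three elements. Their corners
are joined by a real segment in the boundary divisor along which the points
of $B$ collide. We apply (\ref{fund}) at the points of this segment.

Suppose that $B=\{i,i+1\}$. Expand $\Xi_\alpha(w_1\otimes\cdots\otimes w_4)$ in
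$x=z_i-z_{i+1}$ and $\log x$. Each coefficient is an analytic function on the
chamber $C_3$ of the remaining points. Its expansions at the two corners of
$C_3$ are a homogeneous component of $F_\tau$ applied to the canonical product,
and the same component of $F_{\tau'}$ applied to the canonical iterate. In both,
the pair is replaced by one and the same coefficient of $\Y(w_i,x)w_{i+1}$.
These coefficients span $W_i\boxtimes W_{i+1}$, so $F_\tau=F_{\tau'}\mathcal A$.

Suppose that $B=\{1,2,3\}$. Expand in $y=z_3-z_4$ and $\log y$. Each coefficient
is an analytic function on the chamber $C_3$ of the points of $B$. One of its
expansions is a coefficient of $F_\tau\Y(\cdot,y)w_4$ applied to a homogeneous
component of the canonical product of $w_1,w_2,w_3$. The other is the same
coefficient of $F_{\tau'}\Y(\cdot,y)w_4$ applied to that component of the
iterate. The values of these components span the triple tensor products. So
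(\ref{assoc}) gives $F_\tau=F_{\tau'}(\mathcal A\boxtimes1)$. The case $B=\{2,3,4\}$ is
the same, with $y=z_1-z_4$.

\emph{The triangle.} Take $W_2=V$ and $w_2=\mathbf 1$. Under the unit
isomorphisms the product is $\Y(w_1,z_1)w_3$, and the iterate is
$\Y(e^{(z_1-z_2)L(-1)}w_1,z_2)w_3$. These are expansions of the same function,
by Taylor's theorem. This gives the triangle identity.

\emph{The hexagons.} Near a corner for $n=3$, replace $x_1$ or $x_2$ by
$e^{\pi is}$ times itself, $0\le s\le1$. This path exchanges the two blocks joined
at that step, and analytic continuation along it can be done term by term.
For $x_2$, the result is composition with $\mathcal R$ for these two blocks, by
the definition of $\mathcal R$. For $x_1$, Taylor's theorem gives composition with
$\mathcal R\boxtimes1$ or $1\boxtimes\mathcal R$. The isomorphisms $\mathcal A$ correspond to
paths inside real chambers. Thus both sides of a hexagon are given by
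continuation along paths in which one point passes the other two on the same
side, while the difference of those two stays positive. Any two such paths
are homotopic in $X$, so the hexagons commute.
\end{proof}

\begin{corol}\label{contact}
Suppose that $\Hom(W_1*\cdots*W_n,N)$ is finite dimensional for $n=3,4$ and all
$W_1,\dots,W_n,N$ in $\Cc$, for some choice of generating subspaces. Then
$(\mathrm A_3)$ and $(\mathrm A_4)$ hold, and $\Cc$ is a braided monoidal
category. \qed
\end{corol}

\section{Categories satisfying the finiteness condition}

\subsection{Categories defined by local finiteness}

In this section $V$ has a conformal vector $\omega$, and $L(m)=\omega_{m+1}$ on all
modules. Let $\kk$ be any subspace of $V$. Let $\mathcal H(V,\kk)$ be the category
of weak modules that have a generating subspace stable under $a_m$ for all
$a\in\kk$ and $m\ge0$. Let $\Cc(V,\kk)$ be the full subcategory of those for which
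this subspace can be chosen stable under the $L(m)$, $m\ge0$, as well.

\begin{theo}\label{HC}
Suppose that all Hom spaces in $\mathcal H(V,\kk)$ are finite dimensional. Then
$\Cc(V,\kk)$ is closed under tensor products, satisfies $(\mathrm A_n)$ for all
$n$, and is a braided monoidal category.
\end{theo}

\begin{proof}
The category $\Cc(V,\kk)$ contains $V$ and is closed under quotients and finite
direct sums. Take $W_1,\dots,W_n$ in it, with stable generating subspaces. For
$a\in\kk$, $m\ge0$, $p\in R[t]$ and $e\in E$ we have
\begin{equation}\label{inner}
a[t^m]e\in R\otimes E,\qquad \omega[p]e-\nabla[p]e\in R\otimes E .
\end{equation}
By (\ref{comm}) and (\ref{inner}), $\Lambda$ is generated by $E$ under $R$ and the
$v[f]$ alone. So $M=\Lambda/\m^k\Lambda$ is generated by the image of $R\otimes E$, and
$M$ lies in $\mathcal H(V,\kk)$. By hypothesis $\operatorname{End}M$ is finite
dimensional. It contains the images of $R$ and of the $\nabla[t^{m+1}]$, $m\ge0$.
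By (\ref{inner}), the generating subspace $(\operatorname{End}M)E$ is then stable
under the $a_m$ and the $L(m)$ with $m\ge0$. Thus $M$ lies in $\Cc(V,\kk)$.

For $n=2$ and $k=1$, it follows that $\theta$ has a minimal polynomial. By Theorem
\ref{exist} and its proof, $W_1\boxtimes W_2$ exists and is a finite sum of direct
summands of modules $\Lambda/x^{2k}\Lambda$. So it lies in $\Cc(V,\kk)$. For every $n$,
the space $\Hom(\Lambda/\m\Lambda,N)$ is finite dimensional, so $(\mathrm F_n)$ holds.
Now apply Theorems \ref{equiv} and \ref{braided}.
\end{proof}

\begin{rema}
Take $\kk=0$. If every finitely generated weak $V$-module has finite length,
then the Hom spaces are finite dimensional by Dixmier's form of Schur's
lemma. So these modules form a braided monoidal category, with no other
hypothesis on $V$.
\end{rema}

\subsection{Symplectic bosons}

Let $U$ be a finite-dimensional symplectic vector space. Let $V=\Ss(U)$ be the
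vertex algebra generated by fields $v\in U$ with
\[
[v_m,w_n]=\langle v,w\rangle\,\delta_{m+n+1,0},
\]
with the conformal vector for which $U$ has weight $\frac12$. Let $G$ be a
connected reductive group acting on $U$ symplectically, with Lie algebra
$\mathfrak g$ and moment map $\mu_a(\gamma)=\frac12\langle a\gamma,\gamma\rangle$. There are
quadratic currents $J^a\in V$, $a\in\mathfrak g$, with $[J^a_m,v_n]=(av)_{m+n}$. Let
$\kk$ be their span. We call $U$ \emph{multiplicity free} if $\C[U]^G$ is a finite
module over $\mu^*\C[\mathfrak g^*]^G$. See \cite{Kn} for these representations and
their classification.

\begin{theo}\label{weyl}
If $U$ is multiplicity free, then every object of $\mathcal H(V,\kk)$ has finite
length, and $\Cc(V,\kk)$ is a braided monoidal category satisfying
$(\mathrm A_n)$ for all $n$.
\end{theo}

\begin{proof}
Let $M$ be generated by a finite-dimensional subspace $E$ stable under the
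$J^a_m$, $m\ge0$. Choose $k$ so that $v_jE=0$ for $j\ge k$. Let $B$ be the Weyl algebra
generated by the $v_j$ with $-k\le j<k$, and let $M^k$ be the space of vectors
killed by all $v_j$ with $j\ge k$. The latter operators act locally nilpotently,
so the Stone--von Neumann theorem gives
\[
M\cong\C[\,v_j\mid j<-k\,]\otimes M^k,\qquad M^k=BE .
\]
Submodules and homomorphisms are determined by their restrictions to $M^k$.
Holonomic $B$-modules have finite length and finite-dimensional Hom spaces.
By Theorem \ref{HC} it is therefore enough to prove that $M^k$ is holonomic.
Our argument resembles Ginzburg's proof \cite{Gi} that the global nilpotent
variety is Lagrangian.

Filter $M$ by the number of modes applied to $E$. Regard the symbol of $v_j$ as
the function $\gamma\mapsto\Res_t t^j\langle v,\gamma\rangle$ on $t^{-k}U[[t]]$. The support
of $\operatorname{gr}M$ is the inverse image of the characteristic variety of
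$M^k$ in the symplectic space $t^{-k}U[[t]]/t^kU[[t]]$. For $m\ge0$, the quadratic
operator $J^a_m$ preserves the filtration. So its symbol, a nonzero multiple of
$\Res_t t^m\mu_a(\gamma)$, vanishes on the support.

Let $Z$ be a component of the characteristic variety, and let $F$ be an
algebraic closure of $\C(Z)$. Represent the generic point of $Z$ by a Laurent
polynomial $\gamma\in U\otimes F[t,t^{-1}]$. We have shown that $\mu_a(\gamma)\in F[[t]]$
for all $a$. By hypothesis the value at $\gamma$ of every $G$-invariant polynomial is
integral over $F[[t]]$, and hence lies in $F[[t]]$.

The semistable reduction theorem of invariant theory (\cite{Mu}, Lemma 5.3;
\cite{AHH}, Theorem A.8) says that such a point can be made integral by an
element of $G$ over a finite extension $F((s))$, where $s$ is a root of $t$. By the
Cartan decomposition we get
\[
\gamma=h\,s^\nu\eta,\qquad h\in G(F[[s]]),\quad \eta\in U\otimes F[[s]],
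\]
for a cocharacter $\nu$. Let $d$ be a derivation of $F$ over $\C$, acting on
coefficients. Then $b=(dh)h^{-1}$ lies in $\mathfrak g\otimes F[[s]]$, and
\[
\langle\gamma,d\gamma\rangle=-2\mu_b(\gamma)+\langle\eta,d\eta\rangle\in F[[s]] .
\]
So the one-form $\Res_t\langle\gamma,d\gamma\rangle$ vanishes on the smooth locus of $Z$.
Its differential is a nonzero multiple of the symplectic form. Hence $Z$ is
isotropic, and $M^k$ is holonomic.
\end{proof}

\begin{exam}\label{big}
Let $U=H\oplus H^*$, with points $(x,\xi)$. If $H$ is the space of $d\times d$
matrices and $G=GL_d\times GL_d$, the invariants are generated by the
$\operatorname{tr}(x\xi)^j$, so $U$ is multiplicity free. If $H=\C^d$ with a
nondegenerate quadratic form $q$, $d\ge3$, and $G=SO_d\times\C^\times$, the invariants
are generated by $\langle x,\xi\rangle$ and $q(x)q(\xi)$, and again $U$ is multiplicity
free.

In the second case, induce a $V$-module from $\C[H][q^{-1}]$. On this space the
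modes $x_{-1}$ act by multiplication, the $\xi_0$ act by derivatives, and the $x_m$
($m\ge0$) and $\xi_m$ ($m\ge1$) act by zero. The module is generated by $q^{-j}$ for
large $j$, and the line through $q^{-j}$ is stable under the $J^a_m$ and $L(m)$ with
$m\ge0$. So the module lies in $\Cc(V,\kk)$. Let $y$ and $y'$ be coordinates on $H$
with opposite nonzero weights for a maximal torus of $SO_d$. The vectors
$(yy'/q)^j$, $j\in\N$, are linearly independent, and they lie in a single joint
eigenspace of $L(0)$ and a maximal torus of $G$. So this grading does not make
the module strongly graded.
\end{exam}

\begin{exam}\label{counter}
Let $\dim U=2$. For a line $\ell\subset U$ and $a\in\N$, let $F(\ell,a)$ be the
irreducible module generated by a vector $e$ killed by the $v_m$ with $m\ge a$,
and also by those with $v\in\ell$ and $m\ge-a$. Thus $F(\ell,0)=V$. These conditions
determine $e$ up to a scalar, so $\C e$ is stable under the $L(m)$, $m\ge0$.

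Given two lines, choose a basis $\beta,\gamma$ of $U$ such that each line is $\C\beta$
or $\C\gamma$. Write $F_a=F(\C\beta,a)$ and $F_{-a}=F(\C\gamma,a)$. We claim that
\[
F_a\boxtimes F_b\cong F_{a+b}\qquad(a,b\in\Z).
\]
By (\ref{inner}) and the formula (\ref{normal}) below, $\Lambda(F_a,F_b)$ is
generated over $\C[x]$ by $e\otimes e$ under the operators $\beta[f]$ and $\gamma[f]$.
The vector $e\otimes e$ is killed by $\beta[f]$ for $f\in(t-x)^{-a}t^{-b}\C[x,t]$, and
by $\gamma[f]$ for $f\in(t-x)^at^b\C[x,t]$. The quotients of $\C[x,t,P^{-1}]$ by these
two submodules are free over $\C[x]$. After $x$ is inverted, partial fractions
identify them with the creation operators of the two factors. So the ordered
monomials in bases of these quotients give a $\C[x]$-basis of $\Lambda$. Hence
$F_a*F_b$ is nonzero, and it is isomorphic to $F_{a+b}$. The claim follows from
Theorem \ref{exist}.

The finite direct sums of the $F(\ell,a)$ thus form a semisimple category with
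finite-dimensional Hom spaces that is closed under tensor products. For three
distinct lines put $W_i=F(\ell_i,1)$. Then $W_i\boxtimes W_j\cong V$ for $i\ne j$, so
\[
(W_1\boxtimes W_2)\boxtimes W_3\cong W_3,\qquad
W_1\boxtimes(W_2\boxtimes W_3)\cong W_1 .
\]
These modules are not isomorphic, because $v_0$ is locally nilpotent on
$F(\ell,1)$ exactly when $v\in\ell$. So $(\mathrm F_3)$ is not automatic.
\end{exam}

\section{Proof of the theorems used in the constructions}

\subsection{Proof of Theorem \ref{module}}

By (\ref{comm}), the operators $v[f]$ and $\nabla[p]$ preserve $\m^k\Lambda$. On
$\Lambda/\m^k\Lambda$, the operator $v[f]$ depends only on the image of $f$ in
\[
R[t,P^{-1}]/\m^kR[t,P^{-1}]=(R/\m^k)[t,t^{-1}],
\]
and this image is $\sum_mf_mt^m$. A given $\xi\in\Lambda$ is killed by $v[P^ag]$ for all
$g\in R[t]$ once $a$ is large. Since $t^m\in P^aR[t]+\m^kR[t]$ for large $m$, lower
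truncation holds. By the residue theorem $\mathbf 1[f]=f_{-1}$, which gives the
vacuum property. The assertions about $T$ and $\nabla[t^j]$ follow from
(\ref{comm}). The derivative property and the commutator formula on each $W_i$
give
\begin{equation}\label{bracket}
(Dv)[f]=-v[\partial_tf],\qquad
[u[f],v[g]]=\sum_{j\ge0}\frac1{j!}\,(u_jv)[g\,\partial_t^jf].
\end{equation}

It remains to treat normally ordered products. Write
\[
Q(t,s)=\frac{P(t)-P(s)}{t-s}=\sum_bq_b(t)r_b(s),\qquad q_b,r_b\in R[t].
\]
We claim that on $\M$
\begin{equation}\label{normal}
(u_{-1}v)[g]=\sum_{a\ge0}\sum_b\Bigl(u[q_bP^{-a-1}]\,v[g\,r_bP^a]
+v[g\,r_bP^{-a-1}]\,u[q_bP^a]\Bigr),
\end{equation}
where the sum is finite on each vector. Consider the part of the right-hand
side in which $u$ acts at $z_i$, in the variable $t$, and $v$ acts at $z_j$, in the
variable $s$.

Let $i=j$. The series $\sum_{a\ge0}Q\,P(s)^aP(t)^{-a-1}$ is the expansion of
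$(t-s)^{-1}$ in nonnegative powers of $s-z_i$. The series
$\sum_{a\ge0}Q\,P(t)^aP(s)^{-a-1}$ is the expansion of $(s-t)^{-1}$ in nonnegative
powers of $t-z_i$. By the iterate formula on $W_i$, this part is the $i$-th term of
$(u_{-1}v)[g]$.

Let $i\ne j$. Now the two operators commute, and the two series add up to
\[
Q\sum_{a\in\Z}P(s)^aP(t)^{-a-1}.
\]
Here $Q$ is $P(t)-P(s)$ times a power series in $t-z_i$ and $s-z_j$. On a given
vector only finitely many $a$ contribute to the residue, and the sum telescopes
to zero. This proves (\ref{normal}).

Now reduce modulo $\m^k$, so that $P$ is $t^n$ plus a nilpotent element. The first
of the two series converges in $(R/\m^k)[t,t^{-1}][[s]]$ to an inverse of $t-s$. So
it equals $\sum_{a\ge0}s^at^{-a-1}$. The second is handled symmetrically. Taking
$g=t^m$, we obtain on $\Lambda/\m^k\Lambda$
\[
(u_{-1}v)_m=\sum_{a\ge0}\bigl(u_{-a-1}v_{m+a}+v_{m-a-1}u_a\bigr).
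\]
Replacing $u$ by $D^ju/j!$ gives the iterate formula for $u_{-j-1}v$. The iterate
formula for $u_jv$, $j\ge0$, follows from the commutator formula in
(\ref{bracket}). The commutator formula and the iterate formula together are
equivalent to the Jacobi identity (see \cite{LL}, \cite{MN}). \qed

\subsection{Proof of Theorem \ref{factor}}

We use induction on $n$. For $n=1$ a solution is a homomorphism. Let the first
step of $\tau$ join $i$ and $i+1$, and put $x=x_1$. A prime will refer to the data
obtained by deleting $z_i$ and placing $W_i\boxtimes W_{i+1}$ at $z_{i+1}$. Thus
$N_\tau=N_{\tau'}\langle x\rangle$. Let
\[
\Y:\M\to\M'\langle x\rangle
\]
be the map that applies the canonical intertwining operator to the factors $i$
and $i+1$ and expands functions in powers of $x$. By (\ref{two}),
\begin{equation}\label{dcompat}
\Y\nabla_i=\frac{\partial}{\partial x}\Y,\qquad
\Y(\nabla_i+\nabla_{i+1})=\nabla'_{i+1}\Y,\qquad
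\Y\nabla_j=\nabla'_j\Y\quad(j\ne i,i+1).
\end{equation}
Expand $f\in R[t,P^{-1}]$ as $\sum_{j\ge0}x^jf^{(j)}$, with
$f^{(j)}\in R'[t,P'^{-1}]$. We claim that
\begin{equation}\label{vcompat}
\Y\,v[f]=\sum_{j\ge0}x^j\,v[f^{(j)}]\,\Y .
\end{equation}
The residues at the points other than $z_i$ and $z_{i+1}$ agree term by term. For
the remaining residues write $f=h\cdot((t-z_i)(t-z_{i+1}))^{-a}$, where $h$ has poles
only at the other points. If $h$ is replaced by a polynomial in $t$, the required
identity is (\ref{two}). Replace $h$ by its Taylor polynomial of degree $q$ at
$z_{i+1}$. On a fixed vector, the coefficient of a fixed power of $x$ in these
residues is unchanged, on either side, once $q$ is large. This proves
(\ref{vcompat}).

Let $\Xi':\M'\to N_{\tau'}$ be $R'[\delta'^{-1}]$-linear. If $\Xi'$ is a solution, then so
is $\Xi'\Y$, by (\ref{dcompat}) and (\ref{vcompat}). The coefficients of $\Y$ span
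$\M'$, so $\Xi'\Y$ determines $\Xi'$. For the same reason, if $\Xi'\Y$ is a solution
then so is $\Xi'$: use (\ref{dcompat}), and use (\ref{vcompat}) with $f$ independent
of $x$.

It remains to show that every solution $\Xi$ has the form $\Xi'\Y$. Restrict $\Xi$
to $\C[x,x^{-1}]\otimes W_1\otimes\cdots\otimes W_n$, and view the coefficient of
$x^\alpha(\log x)^0$ as a linear map
\[
c_\alpha:\C[x,x^{-1}]\otimes W_i\otimes W_{i+1}\longrightarrow
\Hom_\C\Bigl(\bigotimes_{j\ne i,i+1}W_j,\;N_{\tau'}\Bigr).
\]
By Lemma \ref{support}, the powers of $x$ in $\alpha+\Z$ that occur in $\Xi(\Lambda)$ are
bounded below. The inverses of the differences other than $x$ involve only
nonnegative powers of $x$. So Lemma \ref{local} shows that $c_\alpha$ vanishes on
$x^k\Lambda(W_i,W_{i+1})$ for some $k$. After evaluation at fixed vectors of the other
modules, $c_\alpha$ satisfies (\ref{nilp}). It therefore factors through the
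projection onto the module $Q^{[\alpha]}$ in the proof of Theorem \ref{exist}. These
maps together define $\Xi'$ on $W_i\boxtimes W_{i+1}=\bigoplus_\alpha Q^{[\alpha]}$, and
$\Xi=\Xi'\Y$ by (\ref{recover}). The induction hypothesis, applied to $\Xi'$,
completes the proof. \qed

\end{document}
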